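\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsthm, fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ddiv}{div}
\newcommand{\sM}{\mathsf M}

\begin{document}
\title[Sharp asymptotics for quasilinear elliptic systems]{Sharp asymptotics of positive radial
solutions for quasilinear elliptic systems with arbitrary growth exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic behavior of the non-constant positive radial solutions of
\begin{equation*}
\left\{ \begin{aligned}
\Delta_p u &= c_1|x|^{m_1} \, g_1(v) \, |\nabla u|^{\alpha},\\
\Delta_p v &= c_2|x|^{m_2} \, g_2(v) \, g_3(|\nabla u|),
\end{aligned} \right.
\end{equation*}
where $g_j(s)\sim s^{k_j}$ at infinity, for all exponents $k_1>0$ and $k_2,k_3\geq 0$. Set
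$D=(p-1-\alpha)(p-1-k_2)-k_1k_3$. For $D>0$, Devine and Karageorgis proved monotonic convergence to a
pair of powers. We weaken their hypotheses and find the exact rate of this convergence. For $D=0$, we
show that $v\sim K|x|^{-\gamma}\exp(\Gamma |x|^\theta/\theta)$ with explicit $\gamma,\Gamma,\theta$,
under a Dini condition on the $g_j$ which is optimal. For $D<0$, every solution blows up on a sphere,
and we compute the three possible blow-up profiles.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the growth of positive radial solutions of the system
\begin{equation} \label{sys}
\left\{ \begin{aligned}
\Delta_p u &= c_1|x|^{m_1} \, g_1(v) \, |\nabla u|^{\alpha} &&\quad\mbox{in } \Omega, \\
\Delta_p v &= c_2|x|^{m_2} \, g_2(v) \, g_3(|\nabla u|) &&\quad\mbox{in } \Omega.
\end{aligned} \right.
\end{equation}
Here $\Omega=\{x\in\mathbb R^n: |x|<R\}$ with $0<R\leq\infty$ and $n\geq 2$, while
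$\Delta_p u=\ddiv(|\nabla u|^{p-2}\nabla u)$ with $p>1$. The parameters satisfy $c_1,c_2>0$,
$m_1,m_2\geq 0$ and $0\leq\alpha<p-1$, and each $g_j(s)$ behaves like a power $s^{k_j}$ for large $s$.

By a \emph{solution} we mean a pair of positive functions $u,v\in C^1[0,R)$ of $r=|x|$, with
$u'(0)=v'(0)=0$, which satisfy the radial form of \eqref{sys} for $0<r<R$. As in \cite{D,GGS}, we
require that $u$ be non-constant in every neighborhood of the origin. There are no such pairs when
$\alpha\geq p-1$; see \cite[Lemma 2.2]{DK}. Solutions are always continued as far as possible, so
$[0,R)$ denotes a maximal interval of existence. Their behavior depends on the sign of
\begin{equation*}
D=(p-1-\alpha)(p-1-k_2)-k_1k_3.
\end{equation*}

The subject goes back to D\'iaz, Lazzo and Schmidt \cite{DLS}, who were led to $\Delta u=v$,
$\Delta v=|\nabla u|^2$ by a problem in fluid dynamics and found the blow-up rates of its radial
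solutions. Singh \cite{S} and Devine and Singh \cite{DS} treated wider classes of semilinear systems.
In the quasilinear setting, Ghergu, Giacomoni and Singh \cite{GGS} considered the system of pure powers
\begin{equation} \label{sys0}
\left\{ \begin{aligned}
\Delta_p u &= c_1|x|^{m_1} \, v^{k_1} |\nabla u|^{\alpha} &&\quad\mbox{in } \Omega, \\
\Delta_p v &= c_2|x|^{m_2} \, v^{k_2} |\nabla u|^{k_3} &&\quad\mbox{in } \Omega,
\end{aligned} \right.
\end{equation}
with $m_1=m_2=0$, $k_1,k_3>0$, $k_2\leq k_1$ and $D\neq 0$. They showed that solutions are global and
asymptotic to powers of $r$ if $D>0$, and that they blow up if $D<0$. Under the same restrictions,
Bachir, Giacomoni and Warnault \cite{BGW} obtained the blow-up rates.

The strongest asymptotic result for \eqref{sys} that we know of is due to Devine and Karageorgis
\cite[Theorem 1.1]{DK}. When $D>0$, the system \eqref{sys0} is satisfied by a unique pair
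$(u_0,v_0)=(C_\lambda r^\lambda,C_\mu r^\mu)$ with positive parameters. They proved that the quotients
\begin{equation} \label{quot}
U=\frac{u}{u_0}, \qquad V=\frac{v}{v_0}, \qquad W=\frac{u'}{u_0'}, \qquad Y=\frac{v'}{v_0'}
\end{equation}
are decreasing, and that they tend to $1$ for global solutions. Their hypotheses are that each $g_j$ is
differentiable and non-decreasing, that $g_1,g_2$ are increasing, and that $g_j(s)/s^{k_j}$ is
non-increasing with limit $1$. This theorem gives no rate of convergence and does not cover $D\leq 0$.
A later existence criterion of Devine \cite{D} shows, for such $g_j$ and $k_2\leq k_1$, that global
solutions exist precisely when $D\geq 0$. Their asymptotic form in the critical case $D=0$ seems to
have remained open.

We improve \cite[Theorem 1.1]{DK} in two main ways. First, we find the exact rate at which the
quotients \eqref{quot} converge. Second, we remove the restriction $D>0$ and give the asymptotic
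profile for all exponents. Writing $\ell_j(s)=g_j(s)/s^{k_j}$, we use the following hypotheses, of
which only the first is assumed throughout:
\begin{itemize}
\item[(H1)] $k_1>0$ and $k_2,k_3\geq 0$; each $g_j$ is continuous in $[0,\infty)$ and positive in
$(0,\infty)$, and $\ell_j(s)\to 1$ as $s\to\infty$;
\item[(H2)] each $\ell_j$ is non-increasing, and $g_3$ is non-decreasing;
\item[(H3)] each $g_j$ is \emph{geometrically convex}, that is, $\log g_j(s)$ is convex in $\log s$.
\end{itemize}
The hypotheses of \cite{DK} imply (H1), (H2) and $k_2>0$. All three conditions hold for
\emph{generalized polynomials}, by which we mean finite sums of non-negative powers with positive
coefficients and leading term $s^{k_j}$. It is convenient to abbreviate
\begin{equation*}
a=p-1-\alpha, \qquad b=p-1, \qquad N=\frac{n-1}{p-1}, \qquad\text{so that}\quad D=a(b-k_2)-k_1k_3.
\end{equation*}
We write $f\sim g$ if $f/g\to 1$ as $r\to R$, and $f\asymp g$ if $cg\leq f\leq Cg$. The positive
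constants $c,C$ may depend on the solution and may change from line to line.

Suppose first that $D>0$. The exponents of $(u_0,v_0)$ are then
\begin{equation*}
\mu=\frac{a(p+m_2)+k_3(1+m_1)}{D}>1, \qquad \lambda=1+\frac{1+m_1+k_1\mu}{a}>1.
\end{equation*}
Put $A=a(N+\lambda-1)$ and $B=b(N+\mu-1)$. For $k_3>0$, let $\sigma$ be the smallest real root of
\begin{equation} \label{cubic}
\mathcal P(z)=a\Bigl(1-\frac zA\Bigr)\Bigl[b\Bigl(1-\frac zB\Bigr)\Bigl(1-\frac z\mu\Bigr)-k_2\Bigr]
-k_1k_3.
\end{equation}
It is positive because $\mathcal P(z)\geq D$ for $z\leq 0$. The rate of convergence involves $\sigma$
and the deviation of the $g_j$ from pure powers, through the functions
\begin{equation*}
\varepsilon(r)=\ell_1(v_0(r))+\ell_2(v_0(r))+\ell_3(u_0'(r))-3, \qquad
E(r)=r^{-\sigma}\Bigl(1+\int_1^r \tau^{\sigma-1}\varepsilon(\tau)\,d\tau\Bigr).
\end{equation*}

\begin{theorem} \label{T1}
Assume (H1) and $D>0$, and let $(u,v)$ be a solution of \eqref{sys}.
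\begin{itemize}
\item[(a)] One has $R=\infty$, and $U,V,W,Y$ tend to $1$ as $r\to\infty$.

\item[(b)] If (H2) holds, the four quotients are strictly decreasing, except that $Y$ may be merely
non-increasing when $k_2=k_3=0$. If (H3) holds, then so does (H2), and the quotients are also
geometrically convex.

\item[(c)] If (H2) holds and $k_3>0$, then for $r\geq 2$ one has
\begin{equation} \label{rate}
V-1\asymp W-1\asymp Y-1\asymp E(r), \qquad
U-1\asymp r^{-\lambda}\int_1^r \tau^{\lambda-1}E(\tau)\,d\tau.
\end{equation}
Moreover, $r^\sigma(V-1)$ has a limit in $(0,\infty]$, which is finite if and only if
$\int_1^\infty \tau^{\sigma-1}\varepsilon(\tau)\,d\tau<\infty$.

\item[(d)] Let the $g_j$ be generalized polynomials and $k_3>0$. Define $\nu$ by
$\varepsilon(r)\asymp r^{-\nu}$ for large $r$, with $\nu=\infty$ if $\varepsilon\equiv 0$. Then there
is a constant $K>0$ such that
\begin{equation*}
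V(r)-1\sim \begin{cases}
Kr^{-\nu} &\text{if $\nu<\sigma$,}\\
Kr^{-\sigma}\log r &\text{if $\nu=\sigma$,}\\
Kr^{-\sigma} &\text{if $\nu>\sigma$,}
\end{cases}
\end{equation*}
and $K$ is independent of the solution when $\nu\leq\sigma$. The same is true of $W$ and $Y$, with
their own constants.
\end{itemize}
\end{theorem}

The condition $k_3>0$ in (c) and (d) only says that the system is fully coupled, since (H1) and (H2)
force $g_3\equiv 1$ when $k_3=0$. For $D\leq 0$, the profiles involve the constants
\begin{equation*}
J=ap+k_3, \qquad H=pk_1+b-k_2, \qquad \theta=1+\frac{k_3m_1+am_2}{J}
\end{equation*}
and, when $H>0$, the constant
\begin{equation*}
\Gamma=\Bigl(\frac{c_1J}{bH}\Bigr)^{k_3/J}\Bigl(\frac{c_2J}{b(J-D)}\Bigr)^{a/J}.
\end{equation*}
Note that $D=0$ implies $H=k_1J/a>0$.

\begin{theorem} \label{T2}
Assume (H1) and $D=0$, and let $(u,v)$ be a solution of \eqref{sys}.
\begin{itemize}
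\item[(a)] One has $R=\infty$ and $\log v\sim \Gamma r^\theta/\theta$, together with
\begin{equation*}
v'\sim\Gamma r^{\theta-1}v, \qquad
(u')^a\sim\frac{ac_1}{bk_1\Gamma}\,r^{m_1+1-\theta}v^{k_1}, \qquad
u\sim\frac{a}{k_1\Gamma}\,r^{1-\theta}u'.
\end{equation*}

\item[(b)] Suppose that the Dini condition
\begin{equation} \label{dini}
\int_1^\infty |\ell_j(s)-1|\,\frac{ds}{s}<\infty \qquad\text{for $j=1,2,3$}
\end{equation}
holds. Then $v\sim Kr^{-\gamma}\exp(\Gamma r^\theta/\theta)$ for some $K\in(0,\infty)$, where
\begin{equation*}
\gamma=\frac aJ\Bigl[\frac{k_3}{k_1}\Bigl(N+\frac{pm_1-m_2}{J}\Bigr)+N+\theta-1\Bigr].
\end{equation*}

\item[(c)] Suppose that $k_3>0$ and that each $\ell_j\geq 1$, as is the case under (H2). If
\eqref{dini} fails, then $r^{\gamma}\exp(-\Gamma r^\theta/\theta)\,v(r)\to\infty$.
\end{itemize}
\end{theorem}

\begin{theorem} \label{T3}
Assume (H1) and $D<0$, and let $(u,v)$ be a solution of \eqref{sys}. Then $R<\infty$. Put $d=R-r$ and
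$\Lambda=\bigl(\frac{pc_2R^{m_2}}{b(k_2+1)}\bigr)^{1/p}$. Let $\beta=J/|D|$ if $H>0$, and
$\beta=p/(k_2-b)$ if $H\leq 0$. Then $v'\sim\beta v/d$, and the following hold.
\begin{itemize}
\item[(a)] If $H>0$, then
\begin{equation*}
v\sim\Bigl(\frac{\beta}{\Gamma R^{\theta-1}d}\Bigr)^{\beta}, \qquad
(u')^a\sim\frac{c_1R^{m_1}|D|}{bH}\,v^{k_1}d.
\end{equation*}
\item[(b)] If $H=0$, then
\begin{equation*}
u'\sim\Bigl(\frac{Jc_1R^{m_1}}{pbk_1\Lambda}\log\frac1d\Bigr)^{p/J}, \qquad
v\sim\Bigl(\frac{\beta}{\Lambda\,(u')^{k_3/p}\,d}\Bigr)^{\beta}.
\end{equation*}
\item[(c)] If $H<0$, then $u'$ tends to a finite limit $w_R>0$, and
\begin{equation*}
v\sim\Bigl(\frac{\beta}{\Lambda\,g_3(w_R)^{1/p}\,d}\Bigr)^{\beta}.
\end{equation*}
\end{itemize}
\end{theorem}

\begin{remark}
When $D>0$, the solutions of \eqref{sys} and \eqref{sys0} agree to leading order. This can fail when
$D=0$. Take $k_3>0$, $\ell_1(s)=1+1/\log(e+s)$ and $\ell_2=\ell_3=1$. If $D>0$, then
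$V-1\asymp 1/\log r$ by Theorem \ref{T1}. If $D=0$, then $v/\tilde v\to\infty$ for every solution
$(\tilde u,\tilde v)$ of \eqref{sys0} by Theorem \ref{T2}. Also, the constant $K$ in Theorem \ref{T2}
cannot be universal, because \eqref{sys0} is then invariant under
$(u,v)\mapsto(\kappa^{k_1/a}u,\kappa v)$ for every $\kappa>0$.
\end{remark}

The condition $k_2\leq k_1$ implies $H>0$, so the setting of \cite{BGW} falls under Theorem
\ref{T3}(a). That part extends their rates to weights, general $g_j$ and the whole range $H>0$. Parts
(b) and (c) show that this range cannot be enlarged.

Several of our tools come from earlier work. The quotients \eqref{quot} and the continuity argument
behind their monotonicity are taken from \cite{DK}. Leading-order results akin to Theorem \ref{T1}(a)
are known for cyclic systems of ordinary differential equations through regular variation \cite{JK,MR}.
Without weights, \eqref{cubic} is equivalent to the characteristic polynomial used in \cite{GGS} to
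prove local stability for pure powers. Stability alone gives no lower bound on the rate, and we obtain
one by combining monotonicity with the Perron--Frobenius theorem. Reductions of radial problems to
quadratic systems appear in \cite{BGY,BG,GGS}. In ours, the independent variable is $\log v$. For
$D\leq 0$, this leads to an asymptotically autonomous predator--prey system in the plane, to which we
apply Volterra's classical Lyapunov function; see \cite{HS}.

Section \ref{S2} contains the properties of solutions that hold for every $D$. Section \ref{S3}
analyzes the quotients \eqref{quot}, and Section \ref{S4} develops the predator--prey reduction. We
deduce Theorem \ref{T1} in Section \ref{S5}, and Theorems \ref{T2} and \ref{T3} in Section \ref{S6}.

\section{Growth and geometric convexity of solutions} \label{S2}

From now on, $(u,v)$ is a solution of \eqref{sys}, and we write
\begin{equation*}
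w=u', \qquad y=v', \qquad L_1=\ell_1(v), \qquad L_2=\ell_2(v)\,\ell_3(w).
\end{equation*}

\begin{lemma}[Growth] \label{basic}
Assume (H1). Then $w,y$ are positive and $C^1$ in $(0,R)$, and
\begin{equation} \label{rad}
(r^{aN}w^a)'=\frac{ac_1}{b}\,r^{aN+m_1}g_1(v), \qquad
(r^{bN}y^b)'=c_2\,r^{bN+m_2}g_2(v)g_3(w).
\end{equation}
As $r\to R$, one has $v\to\infty$ and $w\to w_R\in(0,\infty]$, with $w_R=\infty$ if $R=\infty$.
Consequently, $L_1\to 1$ and $L_2\to L_*\in(0,\infty)$, with $L_*=1$ if $w_R=\infty$.
\end{lemma}

\begin{proof}
By \eqref{sys}, the function $r^{n-1}|w|^{p-2}w$ is non-decreasing. It vanishes at $r=0$, but not
identically in any neighborhood of that point, so $w>0$ in $(0,R)$. The second equation then gives
$y>0$. Since $r^{n-1}w^b$ and $r^{n-1}y^b$ are positive and $C^1$, so are $w$ and $y$. We obtain
\eqref{rad} from $bN=n-1$ and $r^{aN}w^a=(r^{n-1}w^b)^{a/b}$.

Suppose that $R<\infty$. The limit $w_R$ exists because $r^{aN}w^a$ is increasing. If $v$ were bounded,
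then \eqref{rad} would give finite positive limits for $u,v,w,y$, and Peano's theorem would continue
the solution beyond $R$. Thus $v\to\infty$.

Suppose that $R=\infty$. By (H1), each $g_j$ has a positive infimum on every half-line $[c,\infty)$
with $c>0$. The first equation in \eqref{rad} gives $w^a\geq cr$ for $r\geq 1$, and the second then
gives $y^b\geq cr$ for $r\geq 2$. Hence $w$ and $v$ tend to infinity.
\end{proof}

The next result says that growth exponents such as $rv'/v$ are non-decreasing, whatever the sign of
$D$. Its proof uses the fact, going back to Montel \cite{M}, that integration from the origin preserves
geometric convexity.

\begin{theorem}[Geometric convexity] \label{GC}
Assume (H1) and (H3). Then (H2) holds, and $u,v,u',v'$ are geometrically convex in $(0,R)$.
\end{theorem}

\begin{proof}
The convex function $\log g_j(e^x)$ is bounded above as $x\to-\infty$, so it is non-decreasing. The
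convex function $\log\ell_j(e^x)$ tends to zero as $x\to\infty$, so it is non-increasing. This gives
(H2), as well as $g_j(Ms)\leq M^{k_j}g_j(s)$ for $M\geq 1$.

Let $\mathcal G$ be the class of positive, geometrically convex functions in $(0,R)$. It contains all
positive multiples of real powers of $r$. It is closed under products, positive powers, positive
pointwise limits and the maps $f\mapsto g_j(f)$. By H\"older's inequality, it is also closed under sums
and under $f\mapsto\int_0^r f=r\int_0^1 f(r\tau)\,d\tau$, provided that this integral is finite. For
$z$ positive and continuous in $[0,R)$, define
\begin{align*}
\mathcal Sz(r)&=\Bigl(\frac{ac_1}{b}\,r^{-aN}\int_0^r \tau^{aN+m_1}g_1(z)\,d\tau\Bigr)^{1/a},\\
\mathcal Tz(r)&=\Bigl(c_2\,r^{-bN}\int_0^r \tau^{bN+m_2}g_2(z)\,g_3(\mathcal Sz)\,d\tau\Bigr)^{1/b}.
\end{align*}
Both maps preserve order and membership in $\mathcal G$, and \eqref{rad} says that $w=\mathcal Sv$ and
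$y=\mathcal Tv$. In addition, $\mathcal T(Mz)\leq M^\kappa\,\mathcal Tz$ for constants $M\geq 1$, where
$\kappa=(k_2+k_1k_3/a)/b$.

Let $z_0\equiv v(0)$ and $z_{i+1}(r)=v(0)+\int_0^r\mathcal Tz_i$. By induction, $z_i\in\mathcal G$ and
$v(0)\leq z_i\leq v$. Fix $r_1<R$ and set $M_i(r)=\max_{[0,r]}v/z_i$ for $r\leq r_1$, so that
$1\leq M_i\leq v(r_1)/v(0)$. Since $\mathcal Tz(r)$ depends only on the values of $z$ in $[0,r]$, we
have
\begin{equation*}
0\leq \mathcal Tv-\mathcal Tz_i\leq (M_i^\kappa-1)\,\mathcal Tz_i\leq (M_i^\kappa-1)\,y\leq C(M_i-1)
\end{equation*}
in $(0,r_1]$, with $C$ independent of $i$. Integration gives
$M_{i+1}(r)-1\leq C\int_0^r(M_i-1)$, and hence $M_i(r)-1\leq C(Cr)^i/i!\to 0$. Thus $z_i\to v$
pointwise and $v\in\mathcal G$. It follows that $w=\mathcal Sv$, $y=\mathcal Tv$ and
$u=u(0)+\int_0^r w$ lie in $\mathcal G$ as well.
\end{proof}

\section{Sharp comparison with the power solution} \label{S3}

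In this section, $D>0$ and a dot denotes differentiation with respect to $t=\log r$. The pair
$(u_0,v_0)$ satisfies \eqref{rad} with $s^{k_j}$ in place of $g_j(s)$. Moreover, $r^{aN}(u_0')^a$ and
$r^{bN}(v_0')^b$ are constant multiples of $r^A$ and $r^B$. Let
\begin{equation*}
F_1=L_1V^{k_1}, \qquad F_2=L_2V^{k_2}W^{k_3}.
\end{equation*}
Dividing the equations for $(u,v)$ by those for $(u_0,v_0)$, we get
\begin{equation} \label{ode}
\frac{d}{dt}W^a=A(F_1-W^a), \qquad \frac{d}{dt}Y^b=B(F_2-Y^b), \qquad \dot V=\mu(Y-V).
\end{equation}
If we integrate from the origin before dividing, we get instead
\begin{equation} \label{avg}
\begin{aligned}
W(r)^a&=A\int_0^1\tau^{A-1}F_1(r\tau)\,d\tau, &\quad
U(r)&=\frac{u(0)}{u_0(r)}+\lambda\int_0^1\tau^{\lambda-1}W(r\tau)\,d\tau,\\
Y(r)^b&=B\int_0^1\tau^{B-1}F_2(r\tau)\,d\tau, &\quad
V(r)&=\frac{v(0)}{v_0(r)}+\mu\int_0^1\tau^{\mu-1}Y(r\tau)\,d\tau.
\end{aligned}
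\end{equation}

\begin{lemma}[Convergence] \label{conv}
Assume (H1) and $D>0$. Then $R=\infty$ and $U,V,W,Y\to 1$.
\end{lemma}

\begin{proof}
Fix $r_1\in(0,R)$. By Lemma \ref{basic}, $|\log L_1|$ and $|\log L_2|$ are bounded in $[r_1,R)$, say
by $C_0$. Since $k_2+k_1k_3/a<b$, we can choose $q_1>k_1/a$ and $q_2\in(0,1)$ with $k_2+k_3q_1<bq_2$.
Consider the box
\begin{equation*}
|\log W|\leq q_1M, \qquad |\log Y|\leq q_2M, \qquad |\log V|\leq M.
\end{equation*}
If $M$ is large, then $(W,Y,V)(r_1)$ lies in its interior, and within the box one has
\begin{gather*}
|\log F_1|\leq C_0+k_1M<aq_1M, \qquad |\log Y|<M,\\
|\log F_2|\leq C_0+(k_2+k_3q_1)M<bq_2M.
\end{gather*}
Thus the vector field \eqref{ode} points strictly inwards on every face, and the solution stays in the
box. In particular, $V$ is bounded in $[r_1,R)$. Lemma \ref{basic} now gives $R=\infty$ and
$L_1,L_2\to 1$.

If $\dot z=c(f-z)$ with $c>0$, then the upper and lower limits of $z$ at infinity lie between those of
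$f$, by variation of constants. Denoting upper limits by bars, we infer from \eqref{ode} that
\begin{equation*}
\overline W^{\,a}\leq\overline V^{\,k_1}, \qquad
\overline V^{\,b}\leq\overline Y^{\,b}\leq\overline V^{\,k_2}\,\overline W^{\,k_3}
\leq\overline V^{\,k_2+k_1k_3/a}.
\end{equation*}
As $0<\overline V<\infty$ and $D>0$, this implies $\overline V\leq 1$. The lower limits are positive and
satisfy the reversed inequalities, so $\liminf V\geq 1$. Hence $V\to 1$, and then $W,Y\to 1$. Finally,
$U\to 1$ by L'H\^opital's rule.
\end{proof}

\begin{lemma}[Monotonicity] \label{mono}
Assume (H1), (H2) and $D>0$. Then $U,V,W$ are strictly decreasing. The function $Y$ is non-increasing,
and it is strictly decreasing if $k_2+k_3>0$. Moreover,
\begin{equation} \label{cyc}
W^a\geq V^{k_1}, \qquad Y^b\geq W^{k_3}, \qquad V>Y\geq 1 \qquad\text{for all $r>0$.}
\end{equation}
\end{lemma}

\begin{proof}
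Since $rV'/V=ry/v-\mu\to-\mu$ as $r\to 0$, there is a maximal interval $(0,r_1)$ in which $V'<0$. In
this interval, $F_1=\ell_1(v)V^{k_1}$ is strictly decreasing, and so is $W$ by \eqref{avg}. Next,
consider
\begin{equation*}
G=W^{k_3}\ell_3(w)=\frac{g_3(w)}{(u_0')^{k_3}}
\end{equation*}
and let $0<r<r'<r_1$. If $w(r')\geq w(r)$, the first expression shows that $G(r')\leq G(r)$. If
$w(r')<w(r)$, the second one does. In both cases the inequality is strict when $k_3>0$. Therefore
$F_2=\ell_2(v)V^{k_2}G$ is non-increasing in $(0,r_1)$, and strictly decreasing if $k_2+k_3>0$. By
\eqref{avg}, the same holds for $Y$.

If $r_1$ were finite, then \eqref{avg} would give $V(r_1)>Y(r_1)$, and so $V'(r_1)<0$ by \eqref{ode}.
This contradicts maximality, so $r_1=\infty$. By \eqref{avg}, $U$ is strictly decreasing as well, and
$W^a\geq F_1$, $Y^b\geq F_2$, $V>Y$. All four quotients are at least $1$ by Lemma \ref{conv}, and
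$L_1,L_2\geq 1$ by (H2). This proves \eqref{cyc}.
\end{proof}

To measure the convergence, let $x=(W^a-1,\,Y^b-1,\,V-1)^{\mathsf T}$. For $t\geq 0$, Taylor's formula
turns \eqref{ode} into
\begin{equation} \label{lin}
\dot x=\sM x+h+O(|x|^2),
\end{equation}
where
\begin{equation*}
\sM=\begin{pmatrix} -A&0&Ak_1\\ Bk_3/a&-B&Bk_2\\ 0&\mu/b&-\mu \end{pmatrix}, \qquad
h=\begin{pmatrix} A(L_1-1)V^{k_1}\\ B(L_2-1)V^{k_2}W^{k_3}\\ 0 \end{pmatrix}.
\end{equation*}
When $k_3>0$, the matrix $\sM$ is irreducible and its off-diagonal entries are non-negative. By the
Perron--Frobenius theorem \cite[Chapter 2]{Se}, such a matrix has a real, algebraically simple
eigenvalue which exceeds the real parts of all the others and has positive left and right eigenvectors.
Since $\det(\sM+zI)=-\frac{AB\mu}{ab}\,\mathcal P(z)$, this eigenvalue is $-\sigma$. Thus there are a
vector $\phi$ with positive entries and a matrix $\Pi$ such that
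\begin{equation} \label{PF}
\sM^{\mathsf T}\phi=-\sigma\phi, \qquad \lim_{t\to\infty}e^{t(\sM+\sigma I)}=\Pi.
\end{equation}

\begin{theorem}[Two-sided estimate] \label{two}
Assume (H1), (H2), $D>0$ and $k_3>0$. Then $x_i\asymp E(r)$ for $r\geq 1$ and $i=1,2,3$.
\end{theorem}

\begin{proof}
The components of $x$ are bounded for $r\geq 1$. By \eqref{cyc}, they are positive and satisfy
$x_1\geq cx_3$, $x_2\geq cx_1$ and $x_3\geq cx_2$. Each of them is thus comparable to $S=\phi\cdot x$.
By \eqref{lin} and \eqref{PF},
\begin{equation*}
\dot S+\sigma S=\phi\cdot h+\mathcal R, \qquad |\mathcal R|\leq C_0S^2
\end{equation*}
for some $C_0>0$, where $\phi\cdot h\geq 0$ and $S\to 0$.

As $S$ need not be integrable in $t$, we absorb the quadratic error by a change of unknown. Let
$\kappa=2C_0/\sigma$ and $S_\pm=S\pm\kappa S^2$. Then
\begin{equation*}
\dot S_\pm+\sigma S_\pm=\mp 2C_0S^2+(1\pm 2\kappa S)(\phi\cdot h+\mathcal R).
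\end{equation*}
Choose $t_0=\log r_0\geq 0$ so large that $\kappa S\leq 1/4$ for $t\geq t_0$. For such $t$, we have
$S_\pm\asymp S$ and
\begin{equation*}
\dot S_++\sigma S_+\leq\tfrac32\,\phi\cdot h, \qquad \dot S_-+\sigma S_-\geq\tfrac12\,\phi\cdot h.
\end{equation*}
We multiply by $e^{\sigma t}$ and integrate. Since $S_-(t_0)>0$ and $\phi\cdot h\asymp|h|$, the result is
\begin{equation} \label{Sest}
S\asymp r^{-\sigma}\Bigl(1+\int_{r_0}^r\tau^{\sigma-1}|h(\tau)|\,d\tau\Bigr)
\qquad\text{for $r\geq r_0$,}
\end{equation}
where $h$ is regarded as a function of the radius.

It remains to replace $|h|$ by $\varepsilon$. After increasing $r_0$, Lemmas \ref{conv} and \ref{mono}
give $v_0(r)\leq v(r)\leq v_0(2r)$ and $u_0'(r)\leq w(r)\leq u_0'(2r)$ for $r\geq r_0$. Now
$|h|\asymp\ell_1(v)+\ell_2(v)+\ell_3(w)-3$ and the $\ell_j$ are non-increasing, so
$c\,\varepsilon(2r)\leq|h(r)|\leq C\varepsilon(r)$. Since
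\begin{equation*}
\int_{r_0}^r\tau^{\sigma-1}\varepsilon(2\tau)\,d\tau
=2^{-\sigma}\int_{2r_0}^{2r}\tau^{\sigma-1}\varepsilon(\tau)\,d\tau
\end{equation*}
and $\varepsilon\geq 0$, the right side of \eqref{Sest} is comparable to $E(r)$. In the compact interval
$[1,r_0]$, the estimate holds by continuity and positivity.
\end{proof}

\section{Reduction to a predator--prey system} \label{S4}

We now assume that $D\leq 0$. By Lemma \ref{basic}, we may take $s=\log v$ as the independent variable,
and $r\to R$ corresponds to $s\to\infty$. Here and in Section \ref{S6}, a dot means $d/ds$, and
$s\geq s_0$ for a fixed large $s_0$. Define
\begin{equation} \label{vars}
\xi=\frac{c_1}{b}\cdot\frac{r^{m_1}v^{k_1+1}}{w^ay}, \qquad
\eta=\frac{c_2}{b}\cdot\frac{r^{m_2}v^{k_2+1}w^{k_3}}{y^p}, \qquad
\rho=\frac{v}{ry}.
\end{equation}
Since $d/ds=(v/y)\,d/dr$, the equations \eqref{rad} give
\begin{equation} \label{logs}
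\frac{\dot r}{r}=\rho, \qquad \frac{\dot w}{w}=L_1\xi-N\rho, \qquad \frac{\dot y}{y}=L_2\eta-N\rho.
\end{equation}
Logarithmic differentiation of \eqref{vars} then leads to
\begin{equation} \label{LV}
\left\{ \begin{aligned}
\dot\xi/\xi&=k_1+1-aL_1\xi-L_2\eta+\bigl(m_1+(a+1)N\bigr)\rho,\\
\dot\eta/\eta&=k_2+1+k_3L_1\xi-pL_2\eta+\bigl(m_2+(p-k_3)N\bigr)\rho.
\end{aligned} \right.
\end{equation}
To recover $v$, we eliminate $w$ from \eqref{vars}. As $k_3(k_1+1)+a(k_2+1)=J-D$, this yields
\begin{equation} \label{recover}
v'=\Bigl(\frac{c_1}{b\xi}\Bigr)^{k_3/J}\Bigl(\frac{c_2}{b\eta}\Bigr)^{a/J}r^{\theta-1}v^{1-D/J}.
\end{equation}

\begin{lemma}[Decay of the radial terms] \label{rho}
Assume (H1) and $D\leq 0$. Then $\rho\to 0$ as $s\to\infty$.
\end{lemma}

\begin{proof}
Let $I(s)=\int_{s-1}^s\rho=\log\bigl(r(s)/r(s-1)\bigr)$. By \eqref{logs}, we have
$\dot\rho/\rho\leq 1+N\rho$. Hence $\rho(s)\leq e^{1+NI(s)}\rho(s')$ for $s-1\leq s'\leq s$, and
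integration in $s'$ gives $\rho(s)\leq e^{1+NI(s)}I(s)$. It is therefore enough to prove that
$I(s)\to 0$, which is clear if $R<\infty$.

Let $R=\infty$, fix $\tau>1$, and let $r$ be large. In the following estimates, $c$ depends on $\tau$
but not on $r$. We integrate the two equations \eqref{rad} in turn, using that $v$ is increasing and
that $L_1,L_2\to 1$, to find
\begin{equation*}
w^a\geq c\,v(r)^{k_1}\quad\text{in $[\tau r,\tau^2r]$}, \qquad
y^b\geq c\,v(r)^{k_2+k_1k_3/a}\quad\text{in $[\tau^2r,\tau^3r]$}.
\end{equation*}
The last exponent is at least $b$ because $D\leq 0$. One more integration gives
$v(\tau^3r)\geq c\,r\,v(r)\geq e\,v(r)$ for large $r$. Thus $\limsup I(s)\leq 3\log\tau$, and we let
$\tau\to 1$.
\end{proof}

The relevant equilibrium of the limiting system is
\begin{equation*}
(\xi_*,\eta_*)=\begin{cases} (H/J,\;1-D/J) &\text{if $H>0$,}\\
(0,\;(k_2+1)/p) &\text{if $H\leq 0$.} \end{cases}
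\end{equation*}
With $L_*$ as in Lemma \ref{basic}, we put
\begin{equation*}
X=\xi-\xi_*, \qquad Z=L_*\eta-\eta_*, \qquad \omega=|L_1-1|+|L_2-L_*|.
\end{equation*}

\begin{theorem}[Convergence to equilibrium] \label{eq}
Assume (H1) and $D\leq 0$. Then $X,Z\to 0$ as $s\to\infty$, and
\begin{equation} \label{L2}
\int_{s_0}^s(X^2+Z^2)\leq C+C\int_{s_0}^s(\rho^2+\omega^2).
\end{equation}
Furthermore, $\dot w/w\to\xi_*$. If $H>0$, then $w_R=\infty$, $L_*=1$ and
\begin{equation} \label{lead}
v'\sim\Gamma r^{\theta-1}v^{1-D/J}, \qquad w^a\sim\frac{c_1J}{bH}\cdot\frac{r^{m_1}v^{k_1+1}}{v'}.
\end{equation}
\end{theorem}

\begin{proof}
We know that $\rho,\omega\to 0$. For large $s$, the first equation in \eqref{LV} gives
$\dot\xi\leq\xi(C-c\xi)$, so $\xi$ is bounded. The second then gives $\dot\eta\leq\eta(C-c\eta)$, so
$\eta$ is bounded too. Setting $\chi=\max\{0,-H/p\}$, we may thus write \eqref{LV} as
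\begin{equation} \label{LV2}
\dot\xi/\xi=-\chi-aX-Z+O(\rho+\omega), \qquad \dot\eta/\eta=k_3X-pZ+O(\rho+\omega).
\end{equation}
Let $\Phi(z,z_*)=z-z_*-z_*\log(z/z_*)$ for $z_*>0$, and let $\Phi(z,0)=z$. The function
\begin{equation*}
F=(a+k_3)\,\Phi(\xi,\xi_*)+\Phi(L_*\eta,\eta_*)
\end{equation*}
is non-negative, and it tends to zero along a sequence if and only if $(X,Z)$ does. We have
$\chi X\geq 0$, since $\chi>0$ only when $\xi_*=0$. Therefore
\begin{align*}
\dot F&=(a+k_3)X\,\dot\xi/\xi+Z\,\dot\eta/\eta\\
&\leq-a(a+k_3)X^2-aXZ-pZ^2+C(\rho+\omega)(|X|+|Z|).
\end{align*}
Using $|aXZ|\leq\frac12(a^2X^2+Z^2)$ and Young's inequality, we arrive at
\begin{equation} \label{lyap}
\dot F\leq-c\,(X^2+Z^2)+C(\rho^2+\omega^2).
\end{equation}
This gives \eqref{L2} upon integration. Given $\epsilon>0$, the sum $X^2+Z^2$ is bounded away from zero
on the set where $F\geq\epsilon$. By \eqref{lyap}, there is a constant $c_\epsilon>0$ such that
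$\dot F\leq-c_\epsilon$ whenever $s$ is large and $F\geq\epsilon$. Hence $F\leq\epsilon$ eventually,
which proves that $X,Z\to 0$.

By \eqref{logs}, we now have $\dot w/w\to\xi_*$. If $H>0$, this limit is positive, so $w_R=\infty$ and
$L_*=1$. Then $(\xi,\eta)\to(\xi_*,\eta_*)$, and \eqref{lead} follows from \eqref{recover} and the
definition of $\xi$.
\end{proof}

\section{Proof of Theorem \ref{T1}} \label{S5}

Part (a) is Lemma \ref{conv}. Part (b) follows from Lemma \ref{mono} and Theorem \ref{GC}, because
division by a power of $r$ preserves geometric convexity. Theorem \ref{two} gives the estimates for
$V,W,Y$ in \eqref{rate}. The estimate for $U$ then follows from $U(1)>1$ and
\begin{equation*}
U(r)-1=r^{-\lambda}\Bigl(U(1)-1+\lambda\int_1^r\tau^{\lambda-1}(W(\tau)-1)\,d\tau\Bigr).
\end{equation*}

For the remaining assertions, return to $t=\log r$ and write \eqref{lin} as $dx/dt=\sM x+f$, where
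$f=h+O(|x|^2)$. For any real $z$, variation of constants gives
\begin{equation} \label{voc}
e^{zt}x(t)=e^{t(\sM+zI)}x(0)+\int_0^t e^{(t-t')(\sM+zI)}\,e^{zt'}f(t')\,dt'.
\end{equation}
If $\int_1^\infty\tau^{\sigma-1}\varepsilon(\tau)\,d\tau$ diverges, then $r^\sigma(V-1)\to\infty$ by
\eqref{rate}. If it converges, then $|x|\leq Ce^{-\sigma t}$. As $|h|\leq C\varepsilon$, the function
$e^{\sigma t}f$ is then integrable. Taking $z=\sigma$ in \eqref{voc}, we see from \eqref{PF} and
dominated convergence that $e^{\sigma t}x$ has a finite limit. Its components are positive by Theorem
\ref{two}. Since $W-1\sim x_1/a$ and $Y-1\sim x_2/b$, this proves (c) and the case $\nu>\sigma$ of (d).

Finally, let the $g_j$ be generalized polynomials with $\nu\leq\sigma$. Each $\ell_j-1$ is a finite,
possibly empty, sum of negative powers. Since $v\sim v_0$ and $w\sim u_0'$, it follows that $\nu>0$ and
that $e^{\nu t}h$ tends to a vector $h_*$ which does not depend on the solution. Theorem \ref{two} gives
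$|x|\leq C(1+t)e^{-\nu t}$, so $e^{\nu t}f\to h_*$ as well. Take $z=\nu$ in \eqref{voc}. If
$\nu<\sigma$, then $e^{t(\sM+\nu I)}$ decays exponentially, and hence
$e^{\nu t}x\to-(\sM+\nu I)^{-1}h_*$. If $\nu=\sigma$, then \eqref{PF} yields
$t^{-1}e^{\sigma t}x\to\Pi h_*$. Neither limit depends on the solution, and both have positive
components by Theorem \ref{two}. This proves (d). \qed

\section{Proofs of Theorems \ref{T2} and \ref{T3}} \label{S6}

\begin{proof}[Proof of Theorem \ref{T2}]
Here $H>0$, $\xi_*=k_1/a$ and $\eta_*=L_*=1$. By \eqref{lead}, we have $v'/v\sim\Gamma r^{\theta-1}$.
Since $v\to\infty$, this forces $R=\infty$, and then $\log v\sim\Gamma r^\theta/\theta$. The formula
for $(u')^a$ also follows from \eqref{lead}. Moreover,
$w'/w=(\dot w/w)(v'/v)\sim\xi_*\Gamma r^{\theta-1}$, so $(r^{1-\theta}w)'/u'\to\xi_*\Gamma$. As
$u\to\infty$, L'H\^opital's rule completes the proof of (a).

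For (b) and (c), let $T=\Gamma r^\theta/\theta$. We must find the limit of
\begin{equation*}
\Psi=\log\bigl(r^\gamma e^{-T}v\bigr)=s-T+\gamma\log r.
\end{equation*}
By \eqref{recover}, we have $\dot T=(\xi/\xi_*)^{k_3/J}\eta^{a/J}\to 1$. Hence
$\rho=\dot T/(\theta T)\sim 1/(\theta s)$ is square integrable, and \eqref{L2} becomes
\begin{equation} \label{L2b}
\int_{s_0}^s(X^2+Z^2)\leq C+C\int_{s_0}^s\omega^2.
\end{equation}
Put $P=L_1\xi-\xi_*$ and $Q=L_2\eta-1$, both of which are $O(|X|+|Z|+\omega)$. By Taylor's formula,
\begin{align}
\dot T&=(1+P/\xi_*)^{k_3/J}(1+Q)^{a/J}L_1^{-k_3/J}L_2^{-a/J}\notag\\
&=1+\frac aJ\Bigl(\frac{k_3}{k_1}P+Q\Bigr)-\frac{k_3(L_1-1)+a(L_2-1)}{J}+O(X^2+Z^2+\omega^2).
\label{Tdot}
\end{align}
The terms $P$ and $Q$ can be integrated exactly. Indeed, two linear combinations of the equations
\eqref{LV} read
\begin{align*}
P&=\Bigl(N+\frac{pm_1-m_2}{J}\Bigr)\rho-\frac1J\,\frac{d}{ds}\log\frac{\xi^p}{\eta},\\
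Q&=(N+\theta-1)\,\rho-\frac1J\,\frac{d}{ds}\log(\xi^{k_3}\eta^a).
\end{align*}
By the definition of $\gamma$, we thus have $\frac aJ(\frac{k_3}{k_1}P+Q)=\gamma\rho-\dot G$, where $G$
is a linear combination of $\log\xi$ and $\log\eta$. In particular, $G$ has a finite limit. Since
$\rho=\dot r/r$, equation \eqref{Tdot} becomes
\begin{equation} \label{key}
\frac{d}{ds}(\Psi-G)=\frac{k_3(L_1-1)+a(L_2-1)}{J}+O(X^2+Z^2+\omega^2).
\end{equation}

Now $ds=dv/v$, and $ds\asymp dw/w$ for large $s$ because $\dot w/w\to\xi_*>0$. If \eqref{dini} holds,
then $\omega$ and $\omega^2$ are therefore integrable in $s$. By \eqref{L2b}, so is the right side of
\eqref{key}. Thus $\Psi$ has a finite limit, which proves (b).

Under the hypotheses of (c), we have $\omega\geq\ell_1(v)+\ell_2(v)+\ell_3(w)-3$, so the same changes of
variable give $\int_{s_0}^\infty\omega=\infty$. The first term on the right side of \eqref{key} is at
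least $c\,\omega$. Using \eqref{L2b} again, we obtain
\begin{equation*}
\Psi(s)\geq c\int_{s_0}^s\omega-C\int_{s_0}^s\omega^2-C.
\end{equation*}
This tends to infinity because $\omega\to 0$, and (c) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The functions $\xi,\eta$ are bounded by Theorem \ref{eq}, so \eqref{recover} gives $v'\geq cv^{1-D/J}$
for large $s$. The exponent exceeds $1$, and hence $R<\infty$.

If $H>0$, then \eqref{lead} says that $(v^{-1/\beta})'\to-\Gamma R^{\theta-1}/\beta$. Integrating over
$(r,R)$ gives the formula for $v$ in (a), and with it $v'\sim\beta v/d$. The formula for $u'$ follows
from the second relation in \eqref{lead}.

Suppose now that $H\leq 0$, so that $k_2-b\geq pk_1>0$. By Theorem \ref{eq}, we have $\xi\to 0$ and
$L_2\eta\to(k_2+1)/p$. The latter means that
\begin{equation} \label{yb}
v'\sim\Lambda\,g_3(w)^{1/p}\,v^{1+1/\beta}.
\end{equation}
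If $H<0$, then $\dot\xi/\xi\to H/p<0$ by \eqref{LV2}, so $\xi$ is integrable in $s$. Since
$\dot w/w\leq L_1\xi$, the limit $w_R$ is finite. Then \eqref{yb} gives
$(v^{-1/\beta})'\to-\Lambda g_3(w_R)^{1/p}/\beta$, from which (c) and $v'\sim\beta v/d$ follow as
before.

If $H=0$, then $\beta=1/k_1$. Inserting \eqref{yb} in the definition of $\xi$, we get
\begin{equation*}
\xi\sim\frac{c_1R^{m_1}}{b\Lambda}\,w^{-a}g_3(w)^{-1/p}.
\end{equation*}
As $\xi\to 0$, we must have $w_R=\infty$, and so $w^ag_3(w)^{1/p}\sim w^{J/p}$. The function
$\tilde w=(r/R)^Nw$ satisfies $\tilde w\sim w$ and, by \eqref{logs},
\begin{equation*}
\frac{d}{ds}\,\tilde w^{J/p}=\frac Jp\,L_1\xi\,\tilde w^{J/p}\to C_*, \qquad\text{where}\quad
C_*=\frac{Jc_1R^{m_1}}{pb\Lambda}.
\end{equation*}
Thus $w^{J/p}\sim C_*\log v$. Next, \eqref{yb} and $\dot w/w\to 0$ imply
\begin{equation*}
\bigl(v^{-k_1}w^{-k_3/p}\bigr)'
=-\Bigl(k_1+\frac{k_3}{p}\cdot\frac{\dot w}{w}\Bigr)v^{-k_1-1}w^{-k_3/p}\,v'\to-k_1\Lambda.
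\end{equation*}
Integrating over $(r,R)$, we find $v^{-k_1}w^{-k_3/p}\sim k_1\Lambda d$. This is the formula for $v$ in
(b), and together with \eqref{yb} it gives $v'\sim\beta v/d$. Since $\log w=o(\log v)$, it also gives
$k_1\log v\sim\log(1/d)$. Therefore $w^{J/p}\sim(C_*/k_1)\log(1/d)$, which is the formula for $u'$.
\end{proof}

\end{document}
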